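\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title[Knotted expanders from explicit barriers]{Knotted self expanders in $\R^3$ from explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Mramor and Wang that there are knotted self expanders of every positive genus. The barriers are given by explicit formulas, and incompressibility follows from the normal form in a free product. The proof allows any number $r\geq2$ of ends, and it determines which isotopy classes contain a connected asymptotically conical expander.
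\end{abstract}
\maketitle

\section{Introduction}

Two kinds of surfaces in $\R^3$ move under the mean curvature flow purely by scaling:
\begin{itemize}
\item \textbf{Self shrinkers} describe how singularities form. They are the critical points of $\int e^{-|X|^2/4}\,d\HH^2$.
\item \textbf{Expanders} describe how the flow can leave a conical singularity. They satisfy $\vec H=\frac12X^\perp$ and are the minimal surfaces of the \emph{expander metric} $e^{|X|^2/4}g_{\mathrm{Euc}}$.
\end{itemize}

Topologically, shrinkers resemble minimal surfaces in the round $S^3$. Lawson \cite{Law} proved that the latter are unknotted, and there are analogous theorems for shrinkers \cite{MW20,CF}. Expanders are closer to minimal surfaces in hyperbolic space, where de Oliveira and Soret \cite{dOS} found knotted examples. Expanders of positive genus were constructed in \cite{SZ,HMW}, and Mramor and Wang \cite[Theorem 1.1]{MW} then showed that there are knotted ones of each genus $g\geq1$ with sufficiently many ends, including a trefoil with three ends. The purpose of this note is to give a simpler proof of their theorem, in the following form.

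\begin{thm}\label{main}
For every $g\geq1$ and $r\geq2$ there is a knotted, properly embedded, stable, smoothly asymptotically conical expander of genus $g$ with $r$ ends. When $g=1$ it can be taken isotopic to the boundary of a tubular neighbourhood of a trefoil in which $r$ discs have been replaced by half-cylinders. In particular this holds for $r=3$.
\end{thm}

As in \cite{MW}, \emph{knotted} means not isotopic, in large balls, to a standard closed surface with half-cylinders attached, possibly nested ones. The bound $r\geq 2$ is optimal, since one-ended asymptotically conical expanders are unknotted \cite[Theorem 1.2]{MW}. We also recover the more general statement \cite[Theorem 3.1]{MW} on arbitrary handlebodies; see Corollary \ref{handle}.

Both results come from one existence theorem. Let $B_R$ be the closed ball of radius $R$ about the origin, and let $B=B_1$. Surfaces in a ball are smooth, compact and properly embedded, and isotopies may move the boundary unless we say otherwise. A surface $M\subset\R^3$ has \emph{type} $S\subset B$ if $R^{-1}(M\cap B_R)$ is isotopic to $S$ for all large $R$. We call $S$ a \emph{ribbon surface} if it misses the origin and $|X|$ is a Morse function on $S$ with no interior local maximum.

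\begin{thm}\label{ribbon}
A connected surface $S\subset B$ is the type of a properly embedded, smoothly asymptotically conical expander if and only if it is isotopic to a ribbon surface. In that case the expander can be chosen stable.
\end{thm}

We keep the strategy of \cite{dOS,MW}: drill tunnels which make the surface incompressible, and minimize area in their complement. The two main steps become elementary.

First, the tunnels of \cite{MW} are complete expanding annuli. Producing them takes Ding's existence theory and asymptotics \cite{Ding}, a weighted area comparison, a Plateau problem and a limit. But a barrier only has to satisfy an inequality, and ours is cut out by a sum of three Gaussians and a quadratic polynomial. No auxiliary expander is needed.

Second, we do not fit the tunnels to a knot diagram. Our tunnels form a trivial tangle, and all trivial tangles with the same number of arcs are isotopic. So it is enough to find \emph{some} trivial tangle in whose complement the surface is $\pi_1$-injective, and one arc under each saddle does this.

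Beyond textbook facts, we use the existence of least area incompressible surfaces \cite{HS,MY}, the curvature estimate for stable surfaces \cite{Sch}, and an asymptotic regularity statement from \cite{BW}. No result of \cite{dOS,MW,HMW} is assumed in the proofs, but several ideas come from earlier work. Joining two nearly touching sheets by a neck is the ansatz of \cite{MW}, and is related to the catenoid estimate \cite{KMN}. A barrier linking a handle appears in \cite{dOS}, as recounted in \cite[Section 3]{MW}. Growing a surface one band at a time is modelled on the bridge principle at infinity of Mart\'in and White \cite{MaW}. The exhaustion by balls with conical boundary values, and the area bound \eqref{area}, are as in \cite{HMW}. The ``only if'' half of Theorem \ref{ribbon} is an observation from \cite[Section 4]{MW}, following Meeks \cite{Mee}.

\medskip
\textbf{Statement on AI use:} This note was written by an AI system.

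\section{Construction of explicit barriers}

For a function $f$ on $\R^3$ and a $2$-plane $P$, set
\[
\LL_Pf=\tr_P\nabla^2f+\tfrac12\langle X,\nabla f\rangle .
\]
At a regular point of $\{f=0\}$, take $P=(\nabla f)^\perp$ and $\nu=\nabla f/|\nabla f|$. Then $\operatorname{div}\nu+\frac12\langle X,\nu\rangle=\LL_Pf/|\nabla f|$. So the domain $\{f\leq0\}$ is strictly mean convex in the expander metric exactly where $\LL_Pf>0$. For example, every $B_R$ is strictly mean convex.

A \emph{trivial tangle} in a ball is a finite union of disjoint properly embedded arcs which cobound pairwise disjoint discs with arcs in the boundary sphere. Any two with the same number of arcs are isotopic.

\begin{prop}\label{barrier}
For every $n$ there are closed sets $\tau\subset K\subset\widehat K$ in $\R^3$ and a radius $\rho_0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The domain $W=\overline{\R^3\setminus K}$ has piecewise smooth boundary, strictly mean convex in the expander metric. Its edges lie in $\interior B_{\rho_0}$ and have interior angles less than $\pi$.
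\item Every component of $K$ is unbounded, and $\tau\subset\interior K$.
\item $\tau\cap B_{\rho_0}$ is a trivial tangle with $n$ arcs, and $\widehat K\cap B_{\rho_0}$ is a regular neighbourhood of it. Outside $B_{\rho_0}$, both $\tau$ and $\widehat K$ coincide with cones.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$ so small that $n$ rotated copies of the cone $\{|y|+|z|\leq\alpha x\}$ meet only at the origin. We build one tunnel in this cone, out of two legs and a neck, and then take the union of the $n$ rotated copies. Let $a$ be large, depending on $\alpha$, and put $\eps=a^{-2}$, $\delta=a^{-4}$, $\rho_0=3a$.

\smallskip
\emph{The legs.} Consider the independent linear forms
\[
\ell_0=z-\delta x,\qquad \ell_1=\alpha x-z-y,\qquad \ell_2=\alpha x-z+y,
\]
and set
\[
Q_+=\{\ell_0,\ell_1,\ell_2\geq0\},\qquad F=\sum_{i=0}^2e^{-\ell_i^2/16}.
\]
Since $|\nabla\ell_i|^2\leq3$, for every plane $P$ and every $X\neq0$ we have
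\begin{equation}\label{legs}
\begin{split}
\LL_PF&=\sum_i\Big[\Big(\frac{\ell_i^2}{64}-\frac18\Big)|\nabla^P\ell_i|^2-\frac{\ell_i^2}{16}\Big]e^{-\ell_i^2/16}\\
&\leq-\sum_i\frac{\ell_i^2}{64}\,e^{-\ell_i^2/16}<0 .
\end{split}
\end{equation}
Also $\langle X,\nabla F\rangle<0$ for $X\neq0$, and $F\geq1$ on $\partial Q_+\cup B_1$. So for $0<c<1$ the set
\[
K_+=Q_+\cap\{F\leq c\}
\]
is a smooth closed domain in $\interior Q_+\setminus B_1$, and it contains the outward radial ray from each of its points. By \eqref{legs}, applied to $f=c-F$, its exterior is strictly mean convex. Let $Q_-$ and $K_-$ be the mirror images of $Q_+$ and $K_+$ in $\{z=0\}$. Note that $K_\pm\subset\{\pm z>0\}$.

\smallskip
\emph{The neck.} Let $\varrho^2=(x-a)^2+y^2$ and
\[
h=\eps^2+4z^2-\varrho^2,\qquad N=\{h\geq0,\ |z|\leq\eps/4\}.
\]
On the side $N\cap\{h=0\}$ we have $16z^2\leq\eps^2\leq\varrho^2\leq\frac54\eps^2$. Hence $0<|\nabla h|\leq3\eps$, and the vertical component of the unit normal satisfies $\nu_z^2=16z^2/(\varrho^2+16z^2)\leq\frac12$. As $\nabla^2h=\operatorname{diag}(-2,-2,8)$ and $|X|\leq2a$, for $P=\nu^\perp$ we get
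\begin{equation}\label{neck}
\LL_Ph=6-10\nu_z^2+\tfrac12\langle X,\nabla h\rangle\geq1-\frac3a>0 .
\end{equation}
So the exterior of $N$ is strictly mean convex along this side.

\smallskip
\emph{The neck ends inside the legs.} On $N$ we have $\ell_1,\ell_2\geq\alpha a/2$ and $\delta x\leq\eps/8$. On the top disc $N\cap\{z=\eps/4\}$ we therefore have $\ell_0\geq\eps/8$ and
\[
F\leq e^{-1/(1024a^4)}+2e^{-\alpha^2a^2/64}<1,
\]
because the first term is below $1$ by a polynomially small amount while the second is exponentially small. Choose $c<1$ larger than the maximum of $F$ on this disc and, by Sard's theorem, a regular value of $F|_{\{h=0\}}$. Then the top and bottom discs of $N$ lie in $\interior K_+$ and $\interior K_-$, and the side of $N$ meets $\partial K_\pm$ transversally. Thus
\[
K=K_+\cup N\cup K_-
\]
satisfies (a): along an edge, $W$ is the transverse intersection of two smooth strictly mean convex domains.

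Let $\tau$ consist of the segment joining the points $(a,0,\pm\eps/4)$ and the outward radial rays from its endpoints. Then (b) holds. The outward rays from all points of the segment sweep out a disc in $B_{\rho_0}$, which shows that $\tau\cap B_{\rho_0}$ is a trivial arc. The discs of the rotated copies lie in different cones, so they are disjoint. Finally let
\[
\widehat K=\big((Q_+\cup Q_-)\setminus\interior B_1\big)\cup N .
\]
This consists of two disjoint truncated triangular cones, joined by the solid cylinder $N\cap\{|z|\leq\delta x\}$. The arc $\tau$ runs along the core of that cylinder, and then through each cone with $|X|$ strictly increasing. This gives (c).
\end{proof}

\section{Minimizing in the complement of a tangle}

The ``if'' half of Theorem \ref{ribbon} has a topological part and an analytic part. We begin with the topology.

\begin{lem}\label{tangle}
Every ribbon surface $S\subset B$ is disjoint from a trivial tangle $\tau$ such that each component of $S$ is $\pi_1$-injective in $B\setminus\tau$.
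\end{lem}

\begin{proof}
By Morse theory, $(B,S)$ is built from a ball containing the empty surface by finitely many moves, one for each critical point. Each move enlarges the ball to $B'=B\cup(\partial B\times[0,1])$. We show that each move preserves the conclusion. In both cases below we extend $\tau$ vertically through the collar, having first moved its endpoints slightly off the place where the move occurs.

At a minimum, $S$ is extended vertically and a small disc is added in the collar. There is nothing to prove.

At a saddle, there is a thin band $b\subset\partial B$ which meets $\partial S$ exactly in its two short sides. If $\Gamma'$ denotes $\partial S$ surgered along $b$, the new surface, with corners rounded, is
\[
S'=S\cup\big(\partial S\times[0,\tfrac12]\big)\cup\big(b\times\{\tfrac12\}\big)\cup\big(\Gamma'\times[\tfrac12,1]\big).
\]
Let $\kappa\subset\partial B$ be a short arc which crosses $b$ once and has its endpoints just outside the two long sides. Put $D=\kappa\times[\frac14,1]$. Form $\tau'$ by adding to $\tau$ the arc
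\[
\big(\partial\kappa\times[\tfrac14,1]\big)\cup\big(\kappa\times\{\tfrac14\}\big),
\]
which passes under the band and misses $S'$. The tangle $\tau'$ is trivial: the disc $D$ serves for the new arc, and the old discs can be pushed off $\kappa$ and extended vertically.

The intersection $e=D\cap S'$ is a single arc, the cocore of the band. The inclusions
\[
S\subset S'\setminus e,\qquad B\setminus\tau\subset B'\setminus(\tau'\cup D)
\]
are homotopy equivalences. So, by induction, the fundamental group of each component of $S'\setminus e$ injects into $G=\pi_1(B'\setminus(\tau'\cup D))$. Since $D\setminus\tau'$ is simply connected, van Kampen's theorem gives
\[
\pi_1(B'\setminus\tau')=G*\langle t\rangle,
\]
where $t$ records a crossing of $D$.

Suppose that some loop is essential in $S'$ and trivial in $B'\setminus\tau'$. Choose one which crosses $e$ the least number $k$ of times, with all crossings at one point. As $G$ injects into the free product, $k>0$. The loop spells a trivial cyclic word $t^{\pm1}g_1\cdots t^{\pm1}g_k$ with $g_i\in G$. By the normal form theorem for free products, this contains a subword $t^{\pm1}g_it^{\mp1}$ with $g_i=1$. The corresponding subloop leaves $e$ and returns on the same side, so it can be pushed into $S'\setminus e$. It is trivial in $G$, hence trivial in $S'$. Deleting it removes two crossings, a contradiction.
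\end{proof}

For the analytic part we quote two results. The first is due to Hass and Scott; its boundary condition, which allows edges, is that of Meeks and Yau \cite{MY}.

\begin{thm}[{\cite[Theorem 6.12]{HS}}]\label{HS}
Let $V$ be a compact, orientable, irreducible Riemannian $3$-manifold whose boundary is piecewise smooth and strictly mean convex, with interior angles less than $\pi$. Let $\Sigma\subset V$ be a compact, connected, orientable, properly embedded, $\pi_1$-injective surface, whose boundary is nonempty and lies in the smooth part of $\partial V$. Then $\Sigma$ is isotopic rel boundary to a smooth properly embedded surface of least area in its isotopy class.
\end{thm}

The second is a consequence of pseudolocality for the mean curvature flow.

\begin{thm}[{\cite[Proposition 3.3]{BW}}]\label{BW}
Let $M\subset\R^3$ be a properly embedded expander and $C$ a cone with smooth embedded link. Suppose that the area measures of $\lambda M$ converge to that of $C$ as $\lambda\to0$. Then outside a compact set $M$ is the normal graph over $C$ of a function $v$ with $|v|+|\nabla v|=O(|X|^{-1})$, and $\lambda M\to C$ smoothly away from the origin.
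\end{thm}

\begin{prop}\label{realize}
Let $S\subset B$ be a connected surface with nonempty boundary. Suppose that $S$ is disjoint from a trivial tangle and is $\pi_1$-injective in its complement. Then $S$ is the type of a properly embedded, stable, smoothly asymptotically conical expander.
\end{prop}

\begin{proof}
\emph{Step 1: minimization.} Apply Proposition \ref{barrier} with $n$ the number of arcs in the tangle. Rescale $B$ to $B_{\rho_0}$ and isotope the tangle to $\tau\cap B_{\rho_0}$, carrying $S$ along. By (c) we can then push $S$ off $\widehat K$ without crossing $\tau$, and extend it radially. This gives a smooth surface $\Sigma\subset\R^3\setminus\widehat K$ of type $S$, which agrees outside $B_{\rho_0}$ with a cone $C$. Let $\Gamma\subset S^2$ be the link of $C$.

Choose radii $R_j\to\infty$ with $R_j>\rho_0$ and $\partial B_{R_j}$ transverse to $\partial K$. Let $V_j$ be the component of $W\cap B_{R_j}$ containing $\Sigma\cap B_{R_j}$. Its boundary is as in Theorem \ref{HS}, by (a). It is irreducible, because a sphere in its interior bounds a ball in $B_{R_j}$, and that ball misses $K$ by (b). The surface $\Sigma\cap B_{R_j}$ is $\pi_1$-injective in $B_{R_j}\setminus\tau$, hence in the smaller set $V_j$. So Theorem \ref{HS} gives a stable expander $E_j\subset V_j$ which is isotopic to $\Sigma\cap B_{R_j}$ in $V_j$ and has boundary $R_j\Gamma$.

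\smallskip
\emph{Step 2: two estimates.} Write $|\cdot|$ for Euclidean area and length. On an expander, $\Delta|X|^2=4+|X^\perp|^2\geq4$. The divergence theorem and the coarea formula give
\[
2|E_j\cap B_s|\leq s\,|E_j\cap\partial B_s|\leq s\frac{d}{ds}|E_j\cap B_s|
\]
for almost every $s<R_j$, and the first inequality also holds at $s=R_j$. So $s^{-2}|E_j\cap B_s|$ is nondecreasing, with final value at most $|\Gamma|/2$. That is,
\begin{equation}\label{area}
|E_j\cap B_s|\leq|C\cap B_s|\qquad\text{for }s\leq R_j .
\end{equation}

Next choose a smooth function $u$ on $S^2$ with regular zero set $\Gamma$, and let $q=|X|^2u(X/|X|)$. Away from the origin $\nabla^2q$ is bounded and $\frac12\langle X,\nabla q\rangle=q$. Since $q$ vanishes at the origin and on $\partial E_j$, at a positive maximum of $q|_{E_j}$ we have
\[
0\geq\Delta_{E_j}q=\tr_{TE_j}\nabla^2q+\tfrac12\langle X,\nabla q\rangle\geq q-\Lambda,\qquad\Lambda=2\sup|\nabla^2q|.
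\]
The same applies to $-q$. Hence
\begin{equation}\label{trap}
|u(X/|X|)|\leq\Lambda|X|^{-2}\qquad\text{on }E_j\setminus\{0\}.
\end{equation}

Let $U\subset S^2$ be a closed tubular neighbourhood of $\Gamma$, fibred by short normal geodesic arcs. Take it so thin that the cone over $U$ misses $\widehat K$ outside $B_{\rho_0}$. By \eqref{trap} there is $\rho_1>\rho_0$, independent of $j$, such that $E_j\setminus B_{\rho_1}$ lies in the cone over $\interior U$. If $\sigma$ is a fibre of $U$, the endpoints of $s\sigma$ lie on opposite sides of $E_j$ for $s=R_j$. They never touch $E_j$ as $s$ decreases to $\rho_1$. Therefore
\begin{equation}\label{cover}
E_j\cap s\sigma\neq\emptyset\qquad\text{for }\rho_1<s\leq R_j .
\end{equation}

\smallskip
\emph{Step 3: the limit.} Stable two-sided minimal surfaces in a Riemannian $3$-manifold have curvature bounds on compact sets away from their boundaries \cite{Sch}. By this and \eqref{area}, a subsequence of the $E_j$ converges smoothly on compact sets, possibly with multiplicity, to a properly embedded stable expander $M$. The limit inherits \eqref{trap} and \eqref{cover}. It also inherits \eqref{area}, with multiplicity counted.

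Let $\mu$ be a subsequential limit of the area measures of $\lambda M$ as $\lambda\to0$. On compact sets away from the origin, $\lambda M$ lies in shrinking neighbourhoods of $C$ by \eqref{trap}. By \eqref{cover} it projects onto $C$ along the arcs $s\sigma$, and this projection has local Lipschitz constant $1+o(1)$ there. So $\mu$ is at least the area measure of $C$, and \eqref{area} forces equality. By Theorem \ref{BW}, $M$ is smoothly asymptotic to $C$.

The multiplicity is constant on each component of $M$, and each component is unbounded because $\Delta|X|^2>0$. If some component had multiplicity at least two, one of its ends would violate \eqref{area} for large $s$. So the convergence has multiplicity one.

\smallskip
\emph{Step 4: no topology is lost.} Let $U_1,\dots,U_r$ be the annuli making up $U$. Fix any $\rho>\rho_1$ so large that $M$ meets $\partial B_\rho$ transversally, in one core curve of each $\rho U_i$. For large $j$ the same is true of $E_j$, and $E_j\cap B_\rho$ is isotopic to $M\cap B_\rho$.

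The rest of $E_j$ lies in the solid tori
\[
T_i=\{s\theta:\theta\in U_i,\ \rho\leq s\leq R_j\}\subset V_j .
\]
The surface $A_i=E_j\cap T_i$ has no closed component and has exactly two boundary curves. Each of these generates $H_1(T_i)$, so $A_i$ is connected. If $A_i$ had positive genus, it would contain a one-holed torus. The free group of rank two carried by this torus would inject into $\pi_1(E_j)$, since $E_j$ is connected with nonempty boundary, and hence into $\pi_1(V_j)$. This is impossible, because the map factors through $\pi_1(T_i)=\mathbb Z$.

So $A_i$ is an incompressible annulus in a solid torus. Such an annulus is boundary parallel (see \cite[Section 3]{Wal}), so $A_i$ is isotopic in $T_i$ to a radial annulus. Consequently $\rho^{-1}(E_j\cap B_\rho)$ is isotopic to $R_j^{-1}E_j$, which is isotopic to $S$. Thus $M$ has type $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ribbon}]
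A ribbon surface has no closed component, so Lemma \ref{tangle} and Proposition \ref{realize} give the ``if'' half, with stability.

Conversely, let $M$ be an asymptotically conical expander of type $S$. For a generic point $p\notin M$ near the origin, $|X-p|^2$ is Morse on $M$. It has no local maximum, since
\[
\Delta_M|X-p|^2=4+|X^\perp|^2-\langle p,X^\perp\rangle\geq4-|p|^2/4>0.
\]
So the part of $M$ in a large ball centred at $p$ is, after translating and rescaling, a ribbon surface. The boundary sphere stays transverse to $M$ while its centre slides from $p$ to $0$, so this surface is isotopic to $S$.
\end{proof}

\section{Producing knotted expanders}

After an isotopy, any handlebody $H\subset\R^3$ is a regular neighbourhood of a finite connected polygonal graph $\mathcal G$ in general position. By this we mean that $\mathcal G$ misses the origin, and that its radial projection to $S^2$ is injective except for finitely many crossings in the interiors of edges.

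\begin{cor}[{cf.\ \cite[Theorem 3.1]{MW}}]\label{handle}
Let $m$ be the number of local maxima of $|X|$ on $\mathcal G$. For every $r\geq m$ there is a properly embedded, stable, smoothly asymptotically conical expander $M$ with $r$ ends which, in large balls, is isotopic to $\partial H$ with $r$ discs replaced by half-cylinders. It bounds a region whose intersection with each large ball is isotopic to $H$.
\end{cor}

\begin{proof}
The local maxima occur at vertices. Choose $r$ points of $\mathcal G$, including all the local maxima and avoiding the crossings, and attach the outward radial ray at each of them. The rays are disjoint and do not meet $\mathcal G$ again. After subdividing the resulting graph $\mathcal G^+$, the function $|X|$ is strictly monotone on each edge, and every vertex has an ascending edge.

Let $H^+$ be a thin regular neighbourhood of $\mathcal G^+$. It can be chosen so that the spheres $\partial B_s$ slice $\partial H^+$ as follows. Away from the vertices, there is one small circle around each point of $\mathcal G^+\cap\partial B_s$. At a vertex with $k$ descending and $l\geq1$ ascending edges, the $k$ incoming circles merge into one through $k-1$ saddles, or one circle is born at a minimum if $k=0$. This circle then splits into $l$ circles through $l-1$ saddles. No local maximum occurs, so for large $R$ the connected surface $R^{-1}(\partial H^+\cap B_R)$ is a ribbon surface.

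Now apply Theorem \ref{ribbon}. Since $H^+\cap B_R$ is $H$ with $r$ solid cylinders attached, each along one disc, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The trefoil is a two-bridge knot, so it has a polygonal representative in general position on which $|X|$ has exactly two local maxima. From one of these vertices hang $g-1$ small triangles pointing toward the origin. Choose them to span discs which meet each other and the knot only at that vertex. The resulting graph still has two local maxima. Its regular neighbourhood $H$ has genus $g$, and for $g=1$ it is a tubular neighbourhood of the trefoil. For every $r\geq2$, Corollary \ref{handle} gives an expander $M$ of genus $g$ with $r$ ends. It remains to check that $M$ is knotted.

Regard $B$ as a subset of $S^3$. The boundary curves of a surface $S\subset B$ bound disjoint discs in the complementary ball, and these discs are unique up to isotopy. Capping off with them gives a closed surface whose isotopy class in $S^3$ depends only on that of $S$. If $S$ arises from a closed surface by attaching half-cylinders, capping returns that closed surface. Indeed, each capped half-cylinder is a finger which can be retracted, starting with the innermost ones in a nested family.

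So if $M$ were unknotted, $\partial H$ would be a standard surface in $S^3$, and both of its sides would have free fundamental group. But
\[
\pi_1(S^3\setminus H)=\langle v,w\mid v^2=w^3\rangle*F_{g-1},
\]
where $F_{g-1}$ is free of rank $g-1$. The first factor is nonabelian and has nontrivial centre, so it is not a subgroup of a free group. Hence $M$ is knotted.
\end{proof}

\begin{rem}
For $g=1$ and $r=3$ one may instead start from the position of the trefoil with three local maxima given by its usual three-crossing diagram. Corollary \ref{handle} then yields the surface constructed from that diagram in \cite[Section 3]{MW}.
\end{rem}

\end{document}
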